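\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bI}{\bar I}
\newcommand{\bU}{\bar U}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\title{The IDLA tree is not straight in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spanning tree of $\Z^d$ formed by the last steps of the IDLA particles. Although the aggregate is asymptotically a Euclidean ball, we prove that this tree is not straight when $d$ is large, and that most directions are not the asymptotic direction of any infinite branch. We also identify the law of the steps along the branches, as $d\to\infty$, by means of a one-dimensional travelling wave.
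\end{abstract}

\section{Introduction}

Internal Diffusion Limited Aggregation (IDLA) grows a cluster in $\Z^d$ one site at a time. Particles leave the origin successively, and each one follows a simple random walk until it finds an unoccupied site, where it settles. Lawler, Bramson and Griffeath \cite{LBG} proved that the cluster is asymptotically a Euclidean ball. By the works of Asselah and Gaudilli\`ere \cite{AG} and of Jerison, Levine and Sheffield \cite{JLS12,JLS13}, the error at radius $R$ is $O(\log R)$ in the plane and $O(\sqrt{\log R})$ for $d\geq3$. At first order, the aggregate keeps no trace of the lattice.

Chenavier, Coupier and Rousselle \cite{CCR} attached a genealogy to this model. The \textit{parent} $\pi(y)$ of a site $y\neq0$ is the site from which the particle settling at $y$ made its last step. The edges $\{y,\pi(y)\}$ form a spanning tree $\cT$ of $\Z^d$, called the \textit{IDLA tree}. An \textit{infinite branch} is a sequence $(x_n)_{n\geq 0}$ with $x_0=0$ and $\pi(x_{n+1})=x_n$. It has \textit{asymptotic direction} $\theta$ if $x_n/|x_n|\to\theta$, where $|\cdot|$ is the Euclidean norm. Following Howard and Newman \cite{HN}, the tree is \textit{straight} if the largest angle between a site $x$ and its descendants tends to $0$ as $|x|\to\infty$. In a straight spanning tree of $\Z^d$, every infinite branch has an asymptotic direction and every direction is attained \cite[Proposition 2.8]{HN}.

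Straightness of $\cT$ is conjectured in \cite{CCR} for $d=2$, on the strength of the shape theorem. This question is the stated motivation for the IDLA model with sources on a line, which Chenavier, Coupier, Penner and Rousselle extended to a hyperplane of $\Z^d$ in \cite{CCPR1,CCPR2}. The programme is modelled on the Radial Spanning Tree, which is straight in the plane \cite{BB} and in every dimension \cite{GS}. To our knowledge, the question had not been decided for IDLA in any dimension $d\geq2$. We show that the answer is negative in high dimension.

\begin{theorem}[Non-straightness]\label{thm:main}
There exist $d_0$ and open sets $\Theta_d\subset\mathbb S^{d-1}$, whose uniform measure tends to $1$ as $d\to\infty$, such that the following holds for every $d\geq d_0$.
\begin{enumerate}
\item For every compact set $\Theta\subset\Theta_d$ there is $c>0$ such that, a.s., all but finitely many sites $x$ with $x/|x|\in\Theta$ have an ancestor at distance at least $c|x|$ from the line $\R x$.
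\item A.s., no infinite branch of $\cT$ has an asymptotic direction in $\Theta_d$.
\end{enumerate}
In particular, $\cT$ is a.s.\ not straight.
\end{theorem}

Thus the lattice, which disappears from the shape of the aggregate, remains macroscopically visible in its genealogy. The threshold $d_0$ is not explicit, and the planar conjecture is not settled here. Theorem \ref{thm:main} does show that a spherical shape theorem with logarithmic error is not a sufficient reason for straightness.

Our second result says where the branches go. Let $\cE$ be the set of the $2d$ unit vectors of $\Z^d$. To a direction $\theta$ we associate the law of its rescaled coordinates,
\[
\mu_\theta:=\frac1{2d}\sum_{e\in\cE}\delta_{\sqrt d\,\theta\cdot e},
\]
which is symmetric with variance $1$. Let $\mu$ be a symmetric law on $\R$ with variance $1$ and finite fourth moment. With $W_2$ the quadratic Wasserstein distance, we define the open set
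\[
\Theta_d(\mu,\eta):=\bigl\{\theta\in\mathbb S^{d-1}:\ W_2(\mu_\theta,\mu)<\eta,\ \sqrt d\,\|\theta\|_\infty<\log d\bigr\}.
\]
Typical directions correspond to the standard Gaussian law. Finally, let
\[
N_e(x,L):=\#\{0\leq k<L:\ \pi^k(x)-\pi^{k+1}(x)=e\}.
\]

\begin{theorem}[Law of the steps]\label{thm:steps}
For every such $\mu$ there is a convex increasing function $q:\R\to(0,\infty)$, given by \eqref{eq:q} below, such that $\int q\,\dd\mu=1$, the ratio $q(a)/a^2$ has a positive finite limit as $a\to+\infty$, and the following holds. For every $\varepsilon>0$ there exist $\eta>0$ and $d_0$ such that, for $d\geq d_0$ and every compact set $\Theta\subset\Theta_d(\mu,\eta)$, there is $\kappa\in(0,1/2]$ for which, a.s.,
\[
\sum_{e\in\cE}\Bigl|\frac{N_e(x,L)}{L}-\frac{q(\sqrt d\,\theta\cdot e)}{2d}\Bigr|\leq\varepsilon
\]
for all but finitely many $x$ with $\theta:=x/|x|\in\Theta$ and all integers $L\in[\sqrt{|x|},\kappa|x|]$.
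\end{theorem}

The quadratic growth of $q$ has a simple origin. Measure the depth below the boundary of the aggregate in units of $d^{-1/2}$. A site at large depth $\sigma$ has been visited about $\sigma^2$ times. The neighbor $y-e$ of a boundary site $y$ lies at depth about $a=\sqrt d\,\theta\cdot e$. For large $a$, it is therefore the parent of $y$ with probability of order $a^2/d$. A radial branch would need a net frequency linear in $a$. Followed towards the origin, a branch thus reduces its large coordinates too quickly.

Two difficulties arise in making this rigorous. A long branch does not visit typical sites, since it favors those with many descendants. Moreover, $d$ stays fixed while the length of the branch tends to infinity, so the branch meets arbitrarily large atypical regions of a field with long-range correlations. We handle the first difficulty by a sum over paths which loses only a factor $1+o(1)$ per step as $d\to\infty$, and the second by a multiscale estimate valid for all paths at once. Both rest on an exact description of IDLA as a divisible sandpile with independent capacities.

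Section \ref{sec:first} gives this description and its first consequences. Section \ref{sec:plane} shows that the mean odometer is locally a plane wave. Section \ref{sec:wave} identifies this wave as $d\to\infty$ and constructs $q$. Section \ref{sec:bad} controls the atypical sites. Theorems \ref{thm:steps} and \ref{thm:main} are proved in Sections \ref{sec:steps} and \ref{sec:final}.

\section{First properties}\label{sec:first}

Throughout, $d$ is large. We write $P$ for the transition operator of the simple random walk, $\Delta:=P-\mathrm{Id}$, $p_j:=P^j(0,\cdot)$ and $G:=\sum_{j\geq0}p_j$. We also set
\[
\rho(u):=1-e^{-u},\qquad \Gamma(u):=u-\rho(u)\qquad(u\geq0).
\]
In this section, $C$ denotes absolute constants.

\subsection{Random capacities}

For a finite set $A$, let $g_A(z)$ be the expected number of visits to $z$ by a walk started at $0$ before it exits $A$. Put $h_A:=Pg_A+\delta_0$, so that $g_A=h_A\one_A$. When the aggregate is $A$, the next particle settles at $y\notin A$ with probability $h_A(y)$. It does so from a given neighbor $z$ with probability $g_A(z)/2d$.

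We emit the particles at the times of a Poisson process of rate $1$, which does not affect $\cT$. Let $A(s)$ be the aggregate at time $s$, and $\tau(y)$ the time at which $y$ is occupied. This time is a.s.\ finite by \cite{LBG}. Define the \textit{odometer}, the \textit{inflow} and the \textit{capacities} by
\[
U_s:=\int_0^sg_{A(t)}\,\dd t,\qquad I_s:=\int_0^sh_{A(t)}\,\dd t=PU_s+s\delta_0,\qquad \xi_y:=I_{\tau(y)}(y).
\]
The functions $U_s(y)$ and $I_s(y)$ are convex and nondecreasing in $s$.

\begin{proposition}\label{prop:cap}
The variables $(\xi_y)_{y\in\Z^d}$ are i.i.d.\ exponential with mean $1$, and $U_s$ is the only function vanishing at infinity such that
\begin{equation}\label{eq:obstacle}
U_s=(PU_s+s\delta_0-\xi)_+ .
\end{equation}
\end{proposition}

Equation \eqref{eq:obstacle} is that of the divisible sandpile of Levine and Peres \cite{LP}, with capacity $\xi_y$ instead of $1$ at $y$. The use of exponential thresholds is classical for other processes, see e.g.\ \cite{Sellke}.

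\begin{proof}
Start from an i.i.d.\ exponential family $\xi$. While the current set is $A$, let the inflow at each site $y$ grow at rate $h_A(y)$, and add $y$ to $A$ when its inflow reaches $\xi_y$. By lack of memory, after each addition the residual capacities of the vacant sites are again i.i.d.\ exponential. Since $\sum_{y\notin A}h_A(y)=1$, the next addition occurs after an exponential time of mean $1$, at a site with law $h_A$. This process is therefore distributed as $(A(s))_{s\geq 0}$, which proves the first claim.

As $g_A=h_A\one_A$, we have $U_s=(I_s-\xi)_+$, which is \eqref{eq:obstacle}. Two solutions satisfy $|U-U'|\leq P^n|U-U'|$ for all $n$. They coincide if they vanish at infinity.
\end{proof}

For any nonnegative family $\xi$, the iteration of \eqref{eq:obstacle} started from $0$ increases to a solution bounded by $sG$. This defines $U_s$ and $I_s$ as functions of $\xi$. Induction along the iteration gives
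\begin{equation}\label{eq:lip}
|U_s(\xi)-U_s(\xi')|\leq\sum_{j\geq0}P^j|\xi-\xi'|,\qquad |I_s(\xi)-I_s(\xi')|\leq\sum_{j\geq1}P^j|\xi-\xi'|.
\end{equation}

\subsection{Concentration}

Let $b(n):=\sum_{j\geq n}\|p_j\|_2$.

\begin{lemma}\label{lem:rw}
We have $\|p_j\|_2^2\leq(j/d)^j$ for $j\geq1$. Moreover, $b(1)\leq Cd^{-1/2}$, and $b(n)\leq Cd^{-8}n^{-7}$ for $n\geq32$.
\end{lemma}

\begin{proof}
The steps of a closed walk can be matched in opposite pairs. Hence $\|p_j\|_2^2=p_{2j}(0)\leq(2j-1)!!\,(2d)^{-j}\leq(j/d)^j$. Next, split the coordinates into $64$ groups of size at least $d/128$ and sum them within each group. We get a symmetric walk on $\Z^{64}$ in which every unit step has probability at least $1/256$. Its return probabilities give $p_{2j}(0)\leq Cj^{-32}$. Since $\|p_j\|_2$ is nonincreasing in $j$, we obtain $\|p_j\|_2\leq C(dj)^{-8}$ for $j\geq32$, and $\|p_j\|_2\leq d^{-1/2}$ for $j\geq1$.
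\end{proof}

\begin{lemma}\label{lem:conc}
Let $F$ be a bounded measurable function such that $|F(\xi)-F(\xi')|\leq\sum_zc_z|\xi_z-\xi'_z|$, with $\|c\|_2\leq b$. Then $\operatorname{Var}F\leq b^2$ and $\PP(|F-\E F|>t)\leq Ce^{-t/2b}$.
\end{lemma}

\begin{proof}
Reveal the capacities one by one. Given the past, the martingale increment $X_z$ is a centered $c_z$-Lipschitz function of $\xi_z$. So its conditional variance is at most $c_z^2$, and $|X_z|\leq c_z(\xi_z+1)$. The conditional mean of $e^{\lambda X_z}$ is then at most $e^{C\lambda^2c_z^2}$ when $|\lambda|c_z\leq1/2$. Take $\lambda=\pm1/2b$.
\end{proof}

Write $\bU_s:=\E U_s$ and $\bI_s:=\E I_s$. By \eqref{eq:lip} and the two lemmas,
\begin{equation}\label{eq:var}
\operatorname{Var}U_s(y)\leq b(0)^2\leq2,\qquad \E|I_s(y)-\bI_s(y)|\leq b(1).
\end{equation}
Since $\E(u-\xi_y)_+=\Gamma(u)$, it follows that $|\bU_s-\Gamma(\bI_s)|\leq b(1)$. Therefore
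\begin{equation}\label{eq:mf}
|\bI_s-P\Gamma(\bI_s)|\leq b(1)\quad\text{on }\Z^d\setminus\{0\}.
\end{equation}

\subsection{A product bound}

The next lemma bounds the probability that given edges belong to $\cT$.

\begin{lemma}\label{lem:prod}
Let $y_1,\dots,y_n$ be distinct nonzero sites and let $z_k$ be a neighbor of $y_k$. Fix $0\leq s_k<s_k'$, $u_k\in\R$ and $v_k\geq0$. The probability that, for all $k$,
\[
\tau(y_k)\in(s_k,s_k'],\quad\pi(y_k)=z_k,\quad I_{s_k}(y_k)\geq u_k,\quad I_{s'_k}(z_k)-I_{s_k}(z_k)\leq v_k,
\]
is at most $\prod_ke^{-u_k}v_k/2d$.
\end{lemma}

\begin{proof}
Fix $k$, omit it from the notation, and put $c:=e^{-u}v/2d$. We work in the filtration of the growing tree. Let $f(t)$ be the predictable indicator that $t\in(s,s']$, $I_s(y)\geq u$ and $I_t(z)-I_s(z)\leq v$. As $\dd U(z)\leq\dd I(z)$, the process
\[
X_t:=e^{I_t(y)}\Bigl(c-\frac1{2d}\int_0^tf\,e^{-I(y)}\,\dd U(z)\Bigr)
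\]
is nonnegative. It satisfies $\dd X=X\,\dd I(y)-f\,\dd U(z)/2d$. Before $\tau(y)$, the site $y$ becomes occupied with intensity $\dd I(y)$, and becomes occupied with parent $z$ with intensity $\dd U(z)/2d$. Hence
\[
X_t\one_{\tau(y)>t}+f(\tau(y))\one_{\tau(y)\leq t,\ \pi(y)=z}
\]
is a nonnegative martingale started from $c$. These $n$ martingales are bounded on bounded intervals, have finite variation, and have no common jump. So their product is a martingale. At time $\max_ks_k'$, it equals $1$ on the event under consideration.
\end{proof}

\section{Local plane waves}\label{sec:plane}

In this section $d$ is fixed, and constants may depend on it. Let $\omega_d$ be the volume of the unit ball. We first locate the mean odometer up to a bounded error, using the comparison function of \cite{LP}.

\begin{lemma}\label{lem:mean}
Let $s=\omega_dR^d$. There is a constant $C$ such that, for every $n$ and all $R$ large enough depending on $n$,
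\begin{align*}
|\bU_s(x)-d(R-|x|)^2|&\leq C&&\text{if }R-n\leq|x|<R,\\
\bU_s(x)&\leq C(1+|x|-R)^{-1/2}&&\text{if }|x|\geq R.
\end{align*}
\end{lemma}

\begin{proof}
We drop the index $s$ from $\bU_s$. Let $\chi(y):=\PP(\tau(y)\leq s)$. The quantity $I_s(y)-U_s(y)=I_{s\wedge\tau(y)}(y)$ is the compensator of $\one_{\tau(y)\leq s}$, so $\Delta\bU+s\delta_0=\chi$. Since $U_s(y)=0$ when $\tau(y)>s$, the Cauchy--Schwarz inequality and \eqref{eq:var} give
\begin{equation}\label{eq:chi}
\frac{\bU^2}{\bU^2+2}\leq\chi\leq1.
\end{equation}
Set $w(x):=|x|^2+sG(x)-\frac d{d-2}R^2$, so that $\Delta(\bU-w)=\chi-1$. Recall that $G(x)=\frac{2}{(d-2)\omega_d}|x|^{2-d}+O(|x|^{-d})$ \cite[Theorem 4.3.1]{LL}. For any fixed $c_1>0$, we thus have $w(x)=\tilde w(|x|)+O(1)$ on $\{|x|\geq c_1R\}$, where
\[
\tilde w(R)=\tilde w'(R)=0,\qquad\tilde w''(t)=2+2(d-1)(R/t)^d.
\]
If $c_1$ is small, then $w\geq R^2$ on $\{|x|<c_1R\}$, because $G(x)\geq c(1+|x|)^{2-d}$. Hence $w(x)\geq(|x|-R)^2-C$ on all of $\Z^d$.

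The function $\bU-w$ is superharmonic, and it is at least $-C$ on the outer boundary of $\{|x|<R\}$. So $\bU\geq w-C$ in this ball.

For the upper bound, let $F(t):=t+\sqrt{1+t^2}$ and $f(x):=F(|x|-R)$. We have $F,F'>0$ and $F''(t)=(1+t^2)^{-3/2}$. The norm is subharmonic, and from any site some step increases it by at least $d^{-1/2}$. Taylor's formula then gives $\Delta f(x)\geq c(1+||x|-R|)^{-3}$. The function $\bU-w+f$ tends to $-\infty$ at infinity. Let $x_0$ be a point where it is maximal, and put $t:=||x_0|-R|$. Then $1-\chi(x_0)\geq c(1+t)^{-3}$, so $\bU(x_0)\leq C(1+t)^{3/2}$ by \eqref{eq:chi}. The maximum is therefore at most
\[
C(1+t)^{3/2}-t^2+C+1+2t\leq C'.
\]
Thus $\bU\leq w+C'$ everywhere. The first estimate follows, since $\tilde w(|x|)=d(R-|x|)^2+O(n^3/R)$ in its range.

Finally, $\bU$ is subharmonic away from $0$ and vanishes at infinity, so $\bU\leq C$ on $\{|x|\geq R-1\}$. There, $\chi\geq c\bU^2$ by \eqref{eq:chi}. For $|x|\geq R+k$, Jensen's inequality and subharmonicity yield
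\[
C\geq P^k\bU(x)-\bU(x)=\sum_{j<k}P^j\chi(x)\geq c\sum_{j<k}\bigl(P^j\bU(x)\bigr)^2\geq ck\,\bU(x)^2.\qedhere
\]
\end{proof}

Let $\nu$ be a symmetric law with variance $1$, and let $\gamma\geq0$. A \textit{$(\nu,\gamma)$-profile} is a convex nondecreasing function $\Psi:\R\to[0,\infty)$ such that
\[
\Psi(-\infty)=0,\qquad\Psi(+\infty)=\infty,\qquad|\Psi-\nu*\Gamma(\Psi)|\leq\gamma.
\]
A profile is strictly increasing where it is positive, so $\Psi^{-1}(u)$ is well defined for $u>0$. In the same way, for $u>0$ there is a unique time $s(y,u)$ at which $\bI_s(y)=u$. We set $s(y,0):=0$.

\begin{proposition}\label{prop:plane}
Let $|y_n|\to\infty$ with $y_n/|y_n|\to\theta$. There is a $(\mu_\theta,b(1))$-profile $\Psi$ such that, along a subsequence, for all $u>0$ and $v\in\Z^d$,
\[
\bI_{s(y_n,u)}(y_n-v)\longrightarrow\Psi\bigl(\Psi^{-1}(u)+\sqrt d\,\theta\cdot v\bigr).
\]
\end{proposition}

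\begin{proof}
Put $a:=\sqrt d\,\theta$, $s_n(\sigma):=\omega_d(|y_n|+\sigma/\sqrt d)^d$ and $\phi_n(v,\sigma):=\bU_{s_n(\sigma)}(y_n-v)$. These functions are convex and nondecreasing in $\sigma$, and locally bounded by Lemma \ref{lem:mean}. Along a subsequence they converge to some $\phi$, for each $v$ and locally uniformly in $\sigma$. With $h=\sigma+a\cdot v$, the same lemma gives
\begin{equation}\label{eq:phi}
|\phi(v,\sigma)-h^2|\leq C\ \text{ if }h\geq0,\qquad\phi(v,\sigma)\leq C(1+|h|)^{-1/2}\ \text{ if }h\leq0.
\end{equation}
We claim that $\phi(v,\sigma)\leq\phi(v',\sigma')$ whenever $t:=(\sigma'+a\cdot v')-(\sigma+a\cdot v)>0$.

Consider the two fields $V(x):=U_{s_n(\sigma)}(y_n-v-x)$ and $V'(x):=U_{s_n(\sigma')}(y_n-v'-x)$. We couple them by giving the same capacity to $y_n-v-x$ in the first and to $y_n-v'-x$ in the second, for every $x$. By \eqref{eq:obstacle}, the function $D_n:=\E(V-V')_+$ is subharmonic away from two sites, which go to infinity with $n$.

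Let $h:=\sigma+a\cdot(v+x)$. We always have $D_n(x)\leq\phi_n(v+x,\sigma)$. For $h\geq0$, the variable $V(x)-V'(x)$ has mean at most $2C-2th+o(1)$ and variance at most $8$. So $\limsup_nD_n(x)\leq2/(2th-2C)$ for large $h$. Together with \eqref{eq:phi}, this shows that $\limsup_nD_n(x)\leq\psi(a\cdot x)$ for a bounded function $\psi$ vanishing at $\pm\infty$. If $(X_k)$ is the simple random walk, then $\limsup_nD_n(0)\leq\E\,\psi(a\cdot X_k)$ for every $k$. The right-hand side tends to $0$ by the central limit theorem, which proves the claim.

By continuity, $\phi(v,\sigma)=\phi(0,\sigma+a\cdot v)$. Hence $\bI_{s_n(\sigma)}(y_n-v)\to\Psi(\sigma+a\cdot v)$ locally uniformly in $\sigma$, with $\Psi:=\mu_\theta*\phi(0,\cdot)$. This function is a profile by \eqref{eq:phi} and \eqref{eq:mf}. The value of $\sigma$ for which $s_n(\sigma)=s(y_n,u)$ converges to $\Psi^{-1}(u)$, and the result follows.
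\end{proof}

\section{The travelling wave}\label{sec:wave}

From now on, $\mu$ is fixed as in Theorem \ref{thm:steps}. In this section, constants may depend on $\mu$ but not on $d$. Recall that convergence in $W_2$ amounts to weak convergence together with uniform integrability of $a^2$.

\subsection{Existence and uniqueness}

Since $\rho^2\leq2\Gamma$, every $(\nu,\gamma)$-profile satisfies
\begin{equation}\label{eq:lap}
0\leq\nu*\Psi-\Psi\leq\nu*\rho(\Psi)+\gamma\leq\min\bigl(1,\sqrt{2\Psi+2\gamma}\bigr)+\gamma.
\end{equation}

\begin{lemma}\label{lem:growth}
There exist $\eta_0,C>0$ such that, if $W_2(\nu,\mu)\leq\eta_0$ and $\gamma\leq1$, every $(\nu,\gamma)$-profile satisfies
\[
\Psi(\sigma+a)+\Psi(\sigma-a)-2\Psi(\sigma)\leq C(1+a^2)\qquad(\sigma,a\in\R).
\]
In particular, $\Psi(\sigma+a)\leq2\Psi(\sigma)+C(1+a^2)$.
\end{lemma}

\begin{proof}
The second difference on the left is nonnegative and nondecreasing in $|a|$. By \eqref{eq:lap}, its $\nu$-integral is at most $4$. For small $\eta_0$, the mass $\nu(|a|\geq1/2)$ is bounded below. So the second differences of step $1/2$ are uniformly bounded. A second difference of step $k/2$ is a sum of $k^2$ of them.
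\end{proof}

\begin{proposition}\label{prop:wave}
There is a unique $(\mu,0)$-profile $\Psi$ with $\Psi(0)=1$. It is positive, and $\Psi(\sigma)=(\sigma-\sigma_*)^2+O(1)$ as $\sigma\to+\infty$, for some $\sigma_*$. If $\nu_n\to\mu$ in $W_2$, $\gamma_n\to0$, and $\Psi_n$ is a $(\nu_n,\gamma_n)$-profile with $\Psi_n(0)=1$, then $\Psi_n\to\Psi$ locally uniformly.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:growth} and convexity, such a sequence $(\Psi_n)$ is relatively compact, and each limit point solves $\Psi=\mu*\Gamma(\Psi)$. Its limit at $-\infty$ is a fixed point of $\Gamma$, hence is $0$. So each limit point is a $(\mu,0)$-profile. Such sequences exist: apply Proposition \ref{prop:plane} with $\theta$ the normalized vector of $d$ independent samples of $\mu$, and let $d\to\infty$. It remains to study an arbitrary $(\mu,0)$-profile $\Psi$.

If $\Psi$ vanished somewhere, the equation would fail at its largest zero. So $\Psi>0$. Let $k(t):=\frac12\int(|a|-|t|)_+\,\mu(\dd a)$. This even kernel has mass $1/2$ and a finite second moment, and $k''=\mu-\delta_0$. Hence
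\[
(k*\Psi)''=\mu*\Psi-\Psi=1-\mu*e^{-\Psi}.
\]
As $\Psi$ grows at least linearly and $\mu$ has finite variance, $\int_0^\infty\sigma\,(\mu*e^{-\Psi})(\sigma)\,\dd\sigma<\infty$. Thus $k*\Psi(\sigma)=\frac12(\sigma-\sigma_*)^2+O(1)$ at $+\infty$. Lemma \ref{lem:growth} gives $k*\Psi=\frac12\Psi+O(1)$, and the expansion follows.

For uniqueness we use the sliding method \cite{BN}. Translate two profiles $\Psi_1,\Psi_2$ so that $\sigma_*=0$ for both, and let $t>0$. The difference $\Psi_1-\Psi_2(\cdot+t)$ tends to $0$ at $-\infty$ and to $-\infty$ at $+\infty$. Suppose that it has a positive maximum $M$. Since $0\leq\Gamma'<1$, we have $\Gamma(\Psi_1)-\Gamma(\Psi_2(\cdot+t))<M$ everywhere, which contradicts the equation at the maximum. Hence $\Psi_1\leq\Psi_2$, and we conclude by symmetry.
\end{proof}

\subsection{The ancestral chain}

Let $\Psi$ be this profile, and set $r:=\rho(\Psi)$ and $\Phi:=\Gamma(\Psi)$. Then $\Phi$ is convex, $\Phi'=r\Psi'$ and $\mu*\Phi'=\Psi'$. We define a Markov chain on $\R$. From the state $\sigma$, draw a pair $(t,a)$ with law
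\begin{equation}\label{eq:chain}
\frac{\one_{t<\sigma}}{r(\sigma)}\,e^{-\Psi(t)}\,\Phi'(t+a)\,\dd t\,\mu(\dd a),
\end{equation}
and move to $t+a$. One should think of a site known to be occupied at depth $\sigma$. It became occupied at depth $t$, through an edge from a neighbor which was then at depth $t+a$.

The transition operator is $Q\varphi=T(r\varphi)/r$, where
\[
T\varphi(\sigma):=\int_{-\infty}^\sigma e^{-\Psi(t)}\int\varphi(t+a)\,\Psi'(t+a)\,\mu(\dd a)\,\dd t .
\]
We have $Tr=r$. Using $\mu*\Psi=\Psi+\mu*r$ and \eqref{eq:lap}, we also get
\begin{equation}\label{eq:T1}
T1\leq r+\mu*r\leq r+\min(1,\sqrt{2\Psi})\leq3\sqrt r.
\end{equation}
So $V:=1/r$ satisfies $QV\leq3\sqrt V\leq(V+9)/2$. Each sublevel set of $V$ is contained in a half-line $[\sigma_0,\infty)$. For $\sigma$ in this half-line, the law \eqref{eq:chain} dominates the fixed nonzero measure $\one_{t<\sigma_0}e^{-\Psi(t)}\Phi'(t+a)\,\dd t\,\mu(\dd a)$. These are the drift and minorization hypotheses of Harris' theorem \cite{HM}. It provides a unique invariant law $\varpi$, with $\varpi(V)<\infty$, and a constant $\zeta<1$ such that
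\begin{equation}\label{eq:harris}
|Q^n\varphi-\varpi(\varphi)|\leq C\zeta^n\|\varphi\|_\infty V.
\end{equation}
In the stationary regime, the variable $a$ has law $q\mu$, where
\begin{equation}\label{eq:q}
q(a):=\int_\R m(t)\,\Phi'(t+a)\,\dd t,\qquad m(t):=e^{-\Psi(t)}\int_{(t,\infty)}\frac{\dd\varpi}{r}.
\end{equation}
The function $m$ is nonincreasing and bounded by $Ce^{-\Psi}$, and $q(a)=\int\Phi(t+a)\,(-\dd m)(t)$. Hence $q$ is positive, convex and increasing, with $q(a)\leq C(1+a^2)$. By dominated convergence, $q(a)/a^2\to\varpi(V)\in(0,\infty)$ as $a\to+\infty$.

The following test function will control the sum over paths.

\begin{lemma}\label{lem:test}
Let $\bar f:\R\to[-1,1]$ be measurable, let $\alpha:=\int\bar fq\,\dd\mu$ and let $\varepsilon\in(0,1)$. There exist $\lambda\in(0,1]$, $c>0$ and a continuous function $H:[0,\infty]\to[c,2]$ such that, for all $\sigma\in[-\infty,\infty]$,
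\begin{equation}\label{eq:test}
\int\tilde\mu(\dd a)\int_{-\infty}^\sigma e^{-\Psi(t)}H(\Psi(t+a))\,\Psi'(t+a)\,\dd t\leq H(\Psi(\sigma))-c,
\end{equation}
where $\tilde\mu:=e^{-\lambda(\alpha+\varepsilon)}(\cosh\lambda+\bar f\sinh\lambda)\,\mu$.
\end{lemma}

\begin{proof}
Let $S(\sigma)/r(\sigma)$ be the mean of $\bar f(a)$ under \eqref{eq:chain}. Then $|S|\leq r$ and $\varpi(S/r)=\alpha$. By \eqref{eq:harris}, the function $h:=r\sum_{n\geq0}Q^n(S/r-\alpha)$ is bounded, and
\[
h=Th+S-\alpha r.
\]
This identity shows that $h$ is continuous on $[-\infty,\infty]$ and, by \eqref{eq:T1}, that $|h|\leq C\sqrt r$. Put $B:=2\varepsilon/9$ and $\varphi:=r+\lambda(h+B)$. For small $\lambda$, we have $\lambda B/2\leq\varphi\leq2$. Take $H:=\varphi\circ\Psi^{-1}$. Uniformly in $\sigma$, the left-hand side of \eqref{eq:test} equals
\[
r+\lambda\bigl(Th+B\,T1+S-(\alpha+\varepsilon)r\bigr)+O(\lambda^2)=\varphi+\lambda\bigl(B\,T1-B-\varepsilon r\bigr)+O(\lambda^2).
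\]
Finally, $B\,T1-B-\varepsilon r\leq3B\sqrt r-\varepsilon r-B\leq-B/2$. So $c:=\lambda B/4$ works for small $\lambda$.
\end{proof}

\section{Bad sites are rare on every path}\label{sec:bad}

We set $\ell:=\log d$ and $\delta:=d^{-1/10}$. A site $y$ is \textit{good} if
\[
\xi_y\leq\ell^6\quad\text{and}\quad|I_s(y)-\bI_s(y)|\leq2\delta\ \text{ for all $s$ such that }\bI_s(y)\leq6\ell^6 .
\]
Otherwise it is \textit{bad}. Fix a compact set $\Theta\subset\Theta_d(\mu,\eta_0)$ and let
\[
\cC:=\{y\in\Z^d:\ |y|\geq R_0,\ y/|y|\in\Theta\}.
\]
We take $R_0>32$ so large that, for $y\in\cC$, $X\in\{2\ell^6,7\ell^6\}$ and $\|v\|_1\leq32$,
\begin{equation}\label{eq:near}
\bI_s(y)\leq X\quad\Longrightarrow\quad\bI_s(y+v)\leq3X.
\end{equation}
This is possible. Indeed, by Proposition \ref{prop:plane} and Lemma \ref{lem:growth}, every limit point of $\bI_{s(y,X)}(y+v)$ as $y\to\infty$ in $\cC$ is at most $2X+C\ell^2<3X$.

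\begin{proposition}\label{prop:bad}
For $d$ large there are $c_d,C_d>0$ such that, for all $x$ and $L$, the probability that some self-avoiding path of $L$ steps from $x$ contains more than $L/\ell^3$ bad sites of $\cC$ is at most $C_d\exp(-L^{c_d})$.
\end{proposition}

We start with a counting lemma in the spirit of greedy lattice animals \cite{CGGK}.

\begin{lemma}\label{lem:sparse}
Let $D\geq d$ and let $\cZ\subset\Z^d$ be a random set. Assume that each event $\{y\in\cZ\}$ depends only on the $\xi_z$ with $\|z-y\|_1\leq D$, and has probability at most $\exp(-3d^2\log D)$. Then the probability that some path of $L$ steps from $x$ visits at least $L/D^2$ distinct sites of $\cZ$ is at most $\exp(-L/(5D)^{d+2})$.
\end{lemma}

\begin{proof}
On such a path we can select $n:=\lceil L/(D^2(5D)^d)\rceil$ sites of $\cZ$ at mutual $\ell^1$-distances larger than $2D$. List them in their order of appearance, after $x$. Their successive differences form a vector of $\Z^{dn}$ with $\ell^1$-norm at most $L$. The number of such vectors is at most
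\[
2^{dn}\binom{L+dn}{dn}\leq\bigl(2e(1+L/dn)\bigr)^{dn}\leq\exp(2d^2n\log D).
\]
For each choice the $n$ events are independent. A union bound gives $e^{-n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bad}]
We may assume that $L$ is large in terms of $d$. The probability that some self-avoiding path of $L$ steps from $x$ has more than $L/\ell^4$ sites with $\xi_y>\ell^6$ is at most $(2d)^L2^{L+1}e^{-\ell^2L}\leq e^{-L}$.

We turn to the inflow. Put $Y_s:=|I_s-\bI_s|$ and $\cS(y):=\{s(y,i\delta):1\leq i\leq7\ell^6/\delta\}$. This set has at most $d$ elements. By monotonicity in time, the second condition for $y$ to be good holds as soon as $Y_s(y)\leq\delta$ for all $s\in\cS(y)$.

Let $J_s:=|P(\bI_s-\xi)_+-\bI_s|$. Away from the origin we have $I_s=P(I_s-\xi)_+$, hence $Y_s\leq J_s+PY_s$ and $J_s\leq Y_s+PY_s$. Iterating the first inequality, we get on $\cC$
\[
Y_s\leq Z_s+W_s,\qquad Z_s:=\sum_{j=0}^{31}P^jJ_s,\qquad W_s:=P^{32}Y_s.
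\]
By \eqref{eq:var}, $\E Z_s\leq64\,b(1)\leq\delta/4$ and $\E W_s\leq b(1)$.

\medskip\noindent\textit{The local term.} Call $y\in\cC$ \textit{locally bad} if $Z_s(y)>\delta/2$ for some $s\in\cS(y)$. Let $M:=d^3$, and let $B\subset\cC$ have $n\leq M$ elements. Jensen's inequality for the spectral measure of $P^2$ and Lemma \ref{lem:rw} give
\[
\frac{\|P\one_B\|_2^2}{n}\leq\Bigl(\frac{\|P^6\one_B\|_2^2}n\Bigr)^{1/6}\leq\bigl(n\|p_6\|_2^2\bigr)^{1/6}\leq6d^{-1/2}.
\]
Fix times $s_y\in\cS(y)$ for $y\in B$. A change of $\xi_z$ modifies $(\bI_s(z)-\xi_z)_+$ by at most $\bI_s(z)$. By \eqref{eq:near}, it therefore modifies $\sum_{y\in B}Z_{s_y}(y)$ by at most
\[
c_z:=21\,\ell^6\sum_{j=1}^{32}P^j\one_B(z),\qquad\text{and}\qquad\|c\|_2^2\leq C\ell^{12}\,n\,d^{-1/2}.
\]
The bounded differences inequality \cite{McD} bounds the probability that this sum exceeds $n\delta/2$ by $\exp(-2(n\delta/4)^2/\|c\|_2^2)$. Summing over the at most $d^n$ choices of times, we obtain
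\[
\PP(\text{all sites of $B$ are locally bad})\leq\exp(-nd^{1/4}).
\]
Call a site a \textit{seed} if it is the first vertex of a self-avoiding path with $M$ vertices, at least $M/\ell^4$ of which are locally bad. This event depends on the capacities within distance $2M$. Its probability is at most $(4d)^M\exp(-Md^{1/4}/\ell^4)\leq e^{-M}$. So Lemma \ref{lem:sparse} applies with $D=2M$. Outside an event of probability exponentially small in $L$, every path of $L$ steps from $x$ contains at most $L/M^2$ seeds. Cutting a self-avoiding path into blocks of $M$ vertices, we see that it then has at most $(L+1)/\ell^4+L/M+M$ locally bad sites.

\medskip\noindent\textit{The nonlocal term.} Let $D_i:=2^id$ for $i\geq0$. Let $W^i_s(y)$ be the conditional expectation of $W_s(y)$ given the $\xi_z$ with $\|z-y\|_1\leq D_i$, and put $W_s^{-1}(y):=\E W_s(y)$. By \eqref{eq:lip}, $W_s(y)$ has Lipschitz coefficients $c_z=\sum_{j\geq33}p_j(z-y)$. Their $\ell^2$-norm is at most $b(33)\leq D_0^{-6}$. For $i\geq1$, their $\ell^2$-norm over $\{\|z-y\|_1>D_{i-1}\}$ is at most $b(D_{i-1})\leq D_i^{-6}$. Define
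\[
\cZ_i:=\bigl\{y\in\cC:\ |W_s^i(y)-W_s^{i-1}(y)|>1/D_i\text{ for some }s\in\cS(y)\bigr\}.
\]
We apply Lemma \ref{lem:conc}, conditionally on the capacities within distance $D_{i-1}$ when $i\geq1$. This gives
\[
\PP(y\in\cZ_i)\leq Cd\exp(-D_i^5/2)\leq\exp(-D_i^4).
\]
For the scales $D_i\leq L^{1/(2d+4)}$, we use Lemma \ref{lem:sparse}. For the larger scales, a union bound shows that no $\cZ_i$ comes within distance $L$ of $x$, except with probability $(2L+1)^d\sum_i\exp(-D_i^4)$, the sum being over those scales. Thus, outside an event of stretched exponentially small probability, every path of $L$ steps from $x$ visits at most $L\sum_iD_i^{-2}\leq2L/d^2$ sites of $\bigcup_i\cZ_i$.

If $y\in\cC$ is not locally bad and lies in no $\cZ_i$, martingale convergence gives $Y_s(y)\leq\delta/2+b(1)+2/d\leq\delta$ for all $s\in\cS(y)$. Altogether, the number of bad sites of $\cC$ on the path is at most
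\[
\frac{2L+1}{\ell^4}+\frac LM+M+\frac{2L}{d^2}\leq\frac L{\ell^3}.\qedhere
\]
\end{proof}

\section{Law of the steps}\label{sec:steps}

This section proves Theorem \ref{thm:steps}. We fix $\varepsilon\in(0,1)$, and we set $\beta:=d^{-1/20}$ and $N:=\lceil(\ell^6+1)/\beta\rceil$. We will classify the occupation time of a site $y$ according to the intervals $(s(y,(j-1)\beta),s(y,j\beta)]$, $1\leq j\leq N$. For $e\in\cE$, let
\[
u_{j,e}(y):=\bI_{s(y,j\beta)}(y-e),\qquad K(y,j,e):=\frac{e^{-(j-1)\beta+2\delta}}{2d}\bigl(u_{j,e}(y)-u_{j-1,e}(y)+4\delta\bigr).
\]
For a direction $\theta$ and a function $f:\cE\to\{-1,1\}$, put
\[
\alpha(\theta,f):=\frac1{2d}\sum_{e\in\cE}f(e)\,q(\sqrt d\,\theta\cdot e).
\]

\subsection{One step}

\begin{proposition}\label{prop:one}
There exist $\eta\in(0,\eta_0]$ and $d_0$ with the following property. Let $d\geq d_0$, $\theta\in\Theta_d(\mu,\eta)$ and $f:\cE\to\{-1,1\}$. Then there are $\lambda\in(0,1]$ and $H:[0,\infty]\to[1/\ell,2]$ such that, for all $y$ with $|y|$ large enough and $y/|y|$ close enough to $\theta$, and all $u\in[0,\infty]$,
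\begin{equation}\label{eq:one}
\sum_{\substack{1\leq j\leq N\\(j-1)\beta\leq u}}\ \sum_{e\in\cE}K(y,j,e)\,e^{\lambda(f(e)-\alpha(\theta,f)-\varepsilon)}\,H(u_{j,e}(y))\leq\Bigl(1-\frac1\ell\Bigr)H(u).
\end{equation}
\end{proposition}

\begin{proof}
Suppose not. Then there are $d_n\to\infty$, directions $\theta_n$ with $\nu_n:=\mu_{\theta_n}\to\mu$ in $W_2$, and functions $f_n$, for which no pair $(\lambda,H)$ works. We omit the index $n$ from $d,\ell,\beta,\delta,N$, and write $a_e:=\sqrt d\,\theta_n\cdot e$. Along a subsequence, the signed measures $\frac1{2d}\sum_ef_n(e)\delta_{a_e}$ converge weakly to $\bar f\mu$, with $|\bar f|\leq1$. As $q$ is continuous with quadratic growth, $\alpha(\theta_n,f_n)\to\alpha:=\int\bar fq\,\dd\mu$.

Take $\lambda$, $c$, $H$ and $\tilde\mu$ from Lemma \ref{lem:test}. For large $n$, the function $H$ takes its values in $[1/\ell,2]$. Since $e^{\lambda f_n}=\cosh\lambda+f_n\sinh\lambda$, we have the weak convergence
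\[
\tilde\nu_n:=\frac1{2d}\sum_ee^{\lambda(f_n(e)-\alpha(\theta_n,f_n)-\varepsilon)}\delta_{a_e}\longrightarrow\tilde\mu,\qquad\text{with }\tilde\nu_n\leq C\nu_n .
\]
For each large $n$, inequality \eqref{eq:one} fails for this pair along a sequence of sites going to infinity in direction $\theta_n$. We apply Proposition \ref{prop:plane} to that sequence, and extract a further subsequence along which $u$ converges and the range of $j$ is constant. We obtain a $(\nu_n,b(1))$-profile $\Psi_n$, a level $u_n\in[0,\infty]$ and an index $J_n\leq N$, with $|J_n\beta-\min(u_n,N\beta)|\leq\beta$, such that
\begin{multline}\label{eq:fail}
\sum_{j=1}^{J_n}e^{-(j-1)\beta+2\delta}\int\bigl(\Psi_n(\sigma_j+a)-\Psi_n(\sigma_{j-1}+a)+4\delta\bigr)H(\Psi_n(\sigma_j+a))\,\tilde\nu_n(\dd a)\\\geq\Bigl(1-\frac1\ell\Bigr)H(u_n).
\end{multline}
Here $\sigma_j:=\Psi_n^{-1}(j\beta)$ and $\sigma_0:=-\infty$. After a translation, $\Psi_n(0)=1$, and then $\Psi_n\to\Psi$ locally uniformly by Proposition \ref{prop:wave}. We may also assume that $u_n\to u\in[0,\infty]$, so that $J_n\beta\to u$.

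We now pass to the limit in \eqref{eq:fail}. The terms $4\delta$ contribute $O(\delta/\beta)=o(1)$ in total. For the rest, fix a small $\iota>0$ and large $X$ and $A$.
\begin{itemize}
\item By telescoping and \eqref{eq:lap}, the indices with $j\beta\leq\iota$ contribute at most $C\sqrt\iota+o(1)$.
\item By \eqref{eq:lap}, $\nu_n*\Psi_n(\sigma_j)\leq j\beta+2$. A summation by parts shows that the indices with $j\beta>X$ contribute at most $C(1+X)e^{-X}$.
\item For the other indices, telescoping and Lemma \ref{lem:growth} bound the contribution of $\{|a|>A\}$ by $C\int_{|a|>A}(X+1+a^2)\,\nu_n(\dd a)$. This tends to $0$ as $A\to\infty$, uniformly in $n$.
\end{itemize}
The same bounds hold for the corresponding parts of the integral in \eqref{eq:test}. In the remaining range, the $\sigma_j$ stay in a compact interval. Their mesh tends to $0$, because $\Psi$ is strictly increasing. The sums over $j$ are then Riemann--Stieltjes sums, and they converge uniformly in $|a|\leq A$ to a continuous function of $a$. Hence the left-hand side of \eqref{eq:fail} converges to that of \eqref{eq:test} at $\sigma=\Psi^{-1}(u)$. This gives $H(u)-c\geq H(u)$, a contradiction.
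\end{proof}

\subsection{Summing over paths}

We decrease $\eta$ so that $\int q\,\dd\mu_\theta\leq2$ on $\Theta_d(\mu,\eta)$, and we take $d$ large. Fix $\theta\in\Theta_d(\mu,\eta)$. Choose a compact neighborhood $\mathcal V\subset\Theta_d(\mu,\eta)$ of $\theta$ and a radius $R_0$ such that \eqref{eq:near} and \eqref{eq:one} hold on $\cC:=\{y:|y|\geq R_0,\ y/|y|\in\mathcal V\}$, for each of the finitely many functions $f$.

\begin{proposition}\label{prop:ld}
There are $c_d,C_d>0$ such that, whenever $\cC$ contains the $\ell^1$-ball with center $x$ and radius $L$,
\[
\PP\Bigl(\sum_{e\in\cE}\Bigl|\frac{N_e(x,L)}L-\frac{q(\sqrt d\,\theta\cdot e)}{2d}\Bigr|\geq\varepsilon\Bigr)\leq C_d\exp(-L^{c_d}).
\]
\end{proposition}

\begin{proof}
Write $y_k:=\pi^k(x)$ and $e_k:=y_k-y_{k+1}$. The sum in the statement is the maximum over $f$ of $\frac1L\sum_{k<L}f(e_k)-\alpha(\theta,f)$. So it is enough to fix $f$, with the associated $\lambda$ and $H$, and to consider the event
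\begin{equation}\label{eq:event}
\prod_{k<L}\vartheta(e_k)\geq1,\qquad\text{where }\vartheta(e):=e^{\lambda(f(e)-\alpha(\theta,f)-\varepsilon)}\leq\exp(3).
\end{equation}
Let $\cN$ be the set of indices $k<L$ such that $y_k$ or $y_{k+1}$ is bad. The path $(y_k)$ is self-avoiding. By Proposition \ref{prop:bad}, we may therefore restrict to the event $\#\cN\leq2L/\ell^3$.

Let $k\notin\cN$. Since $y_k$ is good and $\ell^6+1\leq N\beta\leq2\ell^6$, the inflow at $y_k$ exceeds $\xi_{y_k}$ at time $s(y_k,N\beta)$. So there is an index $j_k\leq N$ with
\[
s_k:=s(y_k,(j_k-1)\beta)<\tau(y_k)\leq s(y_k,j_k\beta)=:s_k'.
\]
By \eqref{eq:near}, $\bI_{s_k'}(y_{k+1})\leq6\ell^6$. As both sites are good,
\[
I_{s_k}(y_k)\geq(j_k-1)\beta-2\delta,\qquad I_{s_k'}(y_{k+1})-I_{s_k}(y_{k+1})\leq u_{j_k,e_k}(y_k)-u_{j_k-1,e_k}(y_k)+4\delta.
\]
Lemma \ref{lem:prod} now shows that a given value of the path, of $\cN$ and of $(j_k)_{k\notin\cN}$ has probability at most $\prod_{k\notin\cN}K(y_k,j_k,e_k)$. Moreover, a parent is occupied before its child. If $k$ and $k+1$ both belong to $\{0,\dots,L-1\}\setminus\cN$, then $s_{k+1}<s_k'$, and thus
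\begin{equation}\label{eq:order}
(j_{k+1}-1)\beta\leq u_{j_k,e_k}(y_k).
\end{equation}
For a fixed value of $\cN$, the probability of \eqref{eq:event} is therefore at most
\begin{equation}\label{eq:sum}
\sum\ \prod_{k<L}\vartheta(e_k)\prod_{k\notin\cN}K(y_k,j_k,e_k).
\end{equation}
The sum runs over all paths from $x$, self-avoiding or not, and all indices satisfying \eqref{eq:order}.

We perform this sum starting from the last step. Let $\Sigma_k(y,u)$ be the analogous sum over the steps $k,\dots,L-1$ with $y_k=y$, under the extra constraint $(j_k-1)\beta\leq u$ when $k\notin\cN$. We have $\Sigma_L=1\leq\ell H(u)$. Assume that $\Sigma_{k+1}\leq C_{k+1}H(u)$ for all $u$ and all sites reachable in $k+1$ steps. If $k\notin\cN$, then \eqref{eq:order} and \eqref{eq:one} give
\[
\Sigma_k(y,u)\leq(1-1/\ell)\,C_{k+1}H(u).
\]
If $k\in\cN$, we only use $1/\ell\leq H\leq2$, and get
\[
\Sigma_k(y,u)\leq4d\exp(3)\,C_{k+1}\leq d^2(1-1/\ell)\,C_{k+1}H(u).
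\]
So \eqref{eq:sum} is at most $2\ell(1-1/\ell)^Ld^{2\#\cN}$. Finally,
\[
\sum_{\#\cN\leq2L/\ell^3}d^{2\#\cN}\leq d^{8L/\ell^3}\sum_{\cN}d^{-2\#\cN}\leq\exp\Bigl(\frac{8L}{\ell^2}+\frac L{d^2}\Bigr).
\]
The total is at most $2\ell\,e^{-L/2\ell}$ for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steps}]
The properties of $q$ were established after \eqref{eq:q}. For each $\theta\in\Theta$, take $\mathcal V$ as above, and small enough that
\[
\frac1{2d}\sum_{e\in\cE}\bigl|q(\sqrt d\,\theta'\cdot e)-q(\sqrt d\,\theta\cdot e)\bigr|\leq\varepsilon\qquad(\theta'\in\mathcal V).
\]
The interiors of finitely many of these neighborhoods cover $\Theta$. Hence there is $\kappa\in(0,1/2]$ such that, for every large $x$ with $x/|x|\in\Theta$, the ball with center $x$ and radius $\kappa|x|$ lies in one of the corresponding sets $\cC$. The bound of Proposition \ref{prop:ld} is summable over these $x$ and over $L\geq\sqrt{|x|}$. The Borel--Cantelli lemma gives the theorem, with $2\varepsilon$ in place of $\varepsilon$.
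\end{proof}

\section{Non-straightness}\label{sec:final}

We now prove Theorem \ref{thm:main}. Let $\mu$ be the standard Gaussian law, and put
\[
g(a):=\frac{q(a)-q(-a)}2,\qquad v(\theta):=\sum_{e\in\cE}\frac{q(\sqrt d\,\theta\cdot e)}{2d}\,e=\Bigl(\frac{g(\sqrt d\,\theta_i)}d\Bigr)_{1\leq i\leq d}.
\]
The function $g$ is odd and continuous, and $g(a)/a\to\infty$ as $a\to+\infty$. Since $\mu$ has unbounded support, $g$ is not $\mu$-a.e.\ linear. So
\[
3\varepsilon:=\min_{t\in\R}\int|g(a)-ta|\,\mu(\dd a)>0.
\]
As $g$ has quadratic growth, this minimum depends continuously on the measure for $W_2$ at $\mu$. For $\eta$ small enough, all $d$ and all $\theta\in\Theta_d(\mu,\eta)$, we therefore have
\begin{equation}\label{eq:nonradial}
\min_{t\in\R}\|v(\theta)-t\theta\|_1=\min_{t\in\R}\int|g(a)-ta|\,\mu_\theta(\dd a)\geq2\varepsilon.
\end{equation}
We decrease $\eta$ so that Theorem \ref{thm:steps} holds with this $\varepsilon$, and set $\Theta_d:=\Theta_d(\mu,\eta)$. A uniform direction is a normalized standard Gaussian vector. By the law of large numbers and the Gaussian tail bound, it belongs to $\Theta_d$ with probability tending to $1$.

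Let $d\geq d_0$ and let $\Theta\subset\Theta_d$ be compact. For a site $x$ with $\theta=x/|x|\in\Theta$, take $L:=\lfloor\kappa|x|\rfloor$ and $x':=\pi^L(x)$. We have $x-x'=\sum_eN_e(x,L)\,e$. By Theorem \ref{thm:steps}, a.s.\ for all but finitely many such $x$,
\[
\|x-x'-Lv(\theta)\|_1\leq\varepsilon L.
\]
By \eqref{eq:nonradial}, the Euclidean distance from $x'$ to the line $\R x$ is then at least $\varepsilon L/\sqrt d$. This proves the first assertion.

Moreover, $|x|/2\leq|x'|\leq3|x|/2$. So the angle between $x'$ and its descendant $x$ is bounded below, while $|x'|\to\infty$. Taking $\Theta$ with nonempty interior, we conclude that $\cT$ is not straight.

Finally, apply the above to a sequence of compact sets whose interiors cover $\Theta_d$. Suppose that an infinite branch $(x_n)$ has an asymptotic direction $\theta\in\Theta_d$. For large $n$, the direction of $x_n$ lies in a fixed one of these sets. The ancestor $x_n'$ is on the same branch and goes to infinity, so its direction also tends to $\theta$. The angle between $x_n'$ and $x_n$ thus tends to $0$, which is a contradiction. This completes the proof of Theorem \ref{thm:main}.\qed

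\end{document}
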